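\documentclass[letterpaper,11pt]{amsart}
\usepackage{amsmath,amssymb,amsthm}

\theoremstyle{plain}
\newtheorem{thm}{Theorem}[section]
\newtheorem{lemma}[thm]{Lemma}
\newtheorem{prop}[thm]{Proposition}
\newtheorem{cor}[thm]{Corollary}
\theoremstyle{definition}
\newtheorem{defn}[thm]{Definition}
\newtheorem{ex}[thm]{Example}

\newcommand{\E}{\mathbb{E}}
\newcommand{\pp}{\mathbb{P}}
\newcommand{\mast}{\mathrm{MAST}}
\newcommand{\cs}{\mathrm{cs}}
\newcommand{\Comb}{\mathrm{Comb}}

\title[A Universal Power Law for Maximum Agreement Subtrees]
{A Universal Power Law for Maximum Agreement Subtrees of Exchangeable Random Trees}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}

\begin{abstract}
We show that two independent trees drawn from any exchangeable distribution on $n$ leaf
binary trees have a maximum agreement subtree of expected size $\Omega(n^{0.37})$, with an
absolute implied constant. We also introduce iterated comb models, which are exchangeable
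and sampling consistent, and use them to obtain expected size $O(n^\gamma)$ for every
$\gamma>\log_2(4/3)\approx 0.415$. The best exponent valid for all exchangeable and sampling
consistent distributions, once conjectured to be $1/2$, therefore lies between these two
values. Finally, we show that no such power law holds in probability, and we determine the
limiting worst case probability that the logarithm of the size reaches $(\log n)^\theta$,
for all $\theta\in(0,1)$ outside a discrete set.
\end{abstract}

\maketitle

\section{Introduction}

A phylogenetic tree on $n$ species is a binary tree whose leaves are labelled by
$[n]=\{1,\ldots,n\}$. Our trees are rooted unless we say otherwise, and $RB_L(n)$ is the
set of these trees. For $Y\subseteq[n]$, the restriction $T|_Y$ is the rooted binary tree
spanned by the leaves in $Y$. We call $Y$ an \emph{agreement set} of $T_1$ and $T_2$ if
$T_1|_Y=T_2|_Y$. The common restriction to a largest agreement set is a \emph{maximum
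agreement subtree}, and its number of leaves is denoted $\mast(T_1,T_2)$.

To decide whether two trees, such as a host tree and a parasite tree, agree more than chance
would predict, one compares their $\mast$ with that of two independent random trees
\cite{dV}. The null models used for this purpose, including the uniform, Yule-Harding and
beta-splitting models \cite{Al96}, share two properties. A distribution on $RB_L(n)$ is
\emph{exchangeable} if it is invariant under permutations of the labels. A family
$\{p_n\}$ is \emph{sampling consistent} if, for all $m>n$, restricting a tree drawn from
$p_m$ to $[n]$ gives a tree with distribution $p_n$. In the notation of Hollering and
Sullivant \cite{HS}, the exchangeable distributions form a simplex $EX_n$, and those that
extend to exchangeable distributions on arbitrarily many leaves form the subset
$EX_n^\infty$. For $p\in EX_n$ we put
\[
\mu(p)=\E(\mast(T_1,T_2)),\qquad T_1,T_2 \text{ independent with distribution } p .
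\]

The goal of this paper is to find out how much agreement is forced by these two properties
alone. The upper bound is known. Building on work of Bryant, McKenzie and Steel
\cite{BMS}, Bernstein et al.\ \cite{Be} proved that $\mu(p)=O(\sqrt n)$ on $EX_n^\infty$.
Misra and Sullivant \cite{MS} extended this to $EX_n$ and showed that the order $\sqrt n$ is
attained whenever $p$ is concentrated on one tree shape. A matching lower bound was
conjectured for every exchangeable and sampling consistent family, and this conjecture was
one of the two motivations for the study of $EX_n^\infty$ in \cite{HS}. Budzinski and
S\'enizergues \cite{BS} disproved it by showing that for uniform trees the order is at most
$n^{1/2-\epsilon}$, with $\epsilon=10^{-338}$ in their high probability bound. This leaves
open what should replace the conjecture. The worst exponent could be very close to $1/2$, or
it could be zero.

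Polynomial lower bounds have been proved for particular models. For the uniform
distribution the exponent $1/8$ of \cite{Be} was raised to $0.366$ by Aldous \cite{Al22} and
to $0.4464$ by Khezeli \cite{Kh}. For the Yule-Harding distribution the exponent $0.344$ is
proved in \cite{Be}, where an improvement to $0.384$ is also reported. These arguments use
the explicit law of the splits and the conditional independence of the resulting subtrees.
Neither is available for a general exchangeable distribution, and we know of no polynomial
lower bound in the literature that covers all of them. For arbitrary pairs of trees, the best
possible guarantee has order $\log n$ in the unrooted case \cite{Ma} and is constant in the
rooted case.

In this paper we show that a power law holds for every exchangeable distribution, and we
locate the best possible exponent in an interval of length less than $0.05$. Theorems
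\ref{thm:lower} and \ref{thm:upper} give
\[
10^{-6}\,n^{0.37}\ \le\ \min_{p\in EX_n}\mu(p)\ \le\ \min_{p\in EX_n^\infty}\mu(p)\ \le\
n^{\log_2(4/3)+o(1)},
\]
where $\log_2(4/3)=0.41503\ldots$. In view of \cite{Kh}, the worst case is polynomially
smaller than the uniform case. The lower bound comes from an inequality for weighted lists of
tree shapes, and the upper bound comes from a new class of models that we call iterated comb
models. We then show that the expectation can be carried entirely by rare events: there is an
exchangeable and sampling consistent family for which $\mast(T_1,T_2)=n^{o(1)}$ with
probability tending to one. In this regime we obtain an exact answer. If $0<\theta<1$ and
$1/(1-\theta)$ is not an integer, then Theorem \ref{thm:stairs} states that
\[
\lim_{n\to\infty}\ \min_{p\in EX_n^\infty}
\pp\big(\log\mast(T_1,T_2)\ge(\log n)^\theta\big)=\frac{1}{\lceil 1/(1-\theta)\rceil}.
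\]
All of these results also hold for unrooted trees. Throughout the paper, $\log$ is to base
$2$.

\section{Agreement Subtrees and Common Shapes}

In this section we reduce lower bounds for $\mast$ to a problem about unlabelled trees,
which we call \emph{shapes}. A sample from $p\in EX_n$ can be generated by drawing a shape
and then labelling its leaves uniformly at random \cite[Lemma 2.2]{HS}. We write $|T|$ for
the number of leaves of $T$. A \emph{clade} is the set of leaves below a vertex, and the
\emph{height} of a tree is the largest number of edges between the root and a leaf.

\begin{defn}
A tree \emph{contains} a shape $S$ if one of its restrictions has shape $S$. For two trees
$T$ and $T'$ of any sizes, $\cs(T,T')$ is the largest number of leaves in a shape contained
in both.
\end{defn}

The reduction uses the decomposition into blobs introduced by Misra and Sullivant
\cite[Section 2]{MS}. The next two lemmas are essentially theirs, and we include the short
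proofs.

\begin{lemma}\label{lem:blob}
Let $T$ have $n$ leaves and let $2\le b\le n$ be an integer. There are $m\ge n/(4b)$ disjoint
sets of leaves $B_1,\ldots,B_m$, each of size at least $b$, and a tree $\hat T\in RB_L(m)$
with the following property. For any choice of leaves $v_i\in B_i$, the restriction of $T$ to
$\{v_1,\ldots,v_m\}$ becomes $\hat T$ when each $v_i$ is renamed $i$.
\end{lemma}

\begin{proof}
Call a vertex large if its clade has at least $b$ leaves, and small otherwise. Let $a\ge1$ be
the number of large vertices with no large child. Their clades have between $b$ and $2b-2$
leaves, and we take them as $B_1,\ldots,B_a$.

Every other leaf lies below the small child of a vertex with exactly one large child. Such
vertices form at most $2a-1$ paths, one directly above each large vertex with zero or two
large children. Walk along each path, collecting the clades of the small children, and close
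a new set $B_i$ whenever at least $b$ leaves have been collected. Each of these sets has at
most $2b-2$ leaves, and fewer than $b$ leaves remain on each path. Thus
$n\le 2bm+2ab\le 4bm$.

The tree spanned by $v_1,\ldots,v_a$ does not depend on the choices. Each further $v_i$ is
attached to it, or above its root, within the stretch of path that produced $B_i$. These
stretches are disjoint, so the order of the attachments does not depend on the choices either.
\end{proof}

We call the $B_i$ \emph{blobs} and $\hat T$ the \emph{$b$-scaffold} of $T$. For each shape
and each $b$ we fix one choice of these objects.

\begin{lemma}\label{lem:transfer}
Let $T_1,T_2$ be obtained by labelling two fixed shapes with $n$ leaves independently and
uniformly. Let $s=\cs(\hat T_1,\hat T_2)$, where $\hat T_1,\hat T_2$ are the $b$-scaffolds.
Then
\[
\E(\mast(T_1,T_2))\ge(1-e^{-b^2/n})\,s
\quad\text{and}\quad
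\pp(\mast(T_1,T_2)<s)\le ne^{-b^2/n}.
\]
\end{lemma}

\begin{proof}
A common shape with $s$ leaves pairs $s$ blobs of $T_1$ with $s$ blobs of $T_2$. From each
pair that shares a label, choose one such label. By Lemma \ref{lem:blob} the chosen labels
form an agreement set. A given pair shares no label with probability at most
$(1-b/n)^b\le e^{-b^2/n}$, and both statements follow.
\end{proof}

\section{A Lower Bound for Distributions in $EX_n$}

In this section we prove the power law. As in \cite{Al22,Kh}, we build a common subtree by
splitting trees into pieces and matching corresponding pieces. The new point is to work with
an arbitrary weighted list of shapes, and at each step to split only some of them while the
others wait. This needs no independence between the pieces of a tree.

Throughout the section we put
\[
\alpha=0.37,\qquad f(x)=1-(1-x)^\alpha,\qquad g(x)=x^\alpha,\qquad
\psi(t)=\sqrt{1+t^2}-1,
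\]
and $y_+=\max(y,0)$. If a fraction $x$ of the leaves of $S$ is split off at the root, then
the quantity $|S|^\alpha$ is multiplied by $1-f(x)$ in the remaining piece and by $g(x)$ in
the piece split off. The first lemma contains the only numerical work in the lower bound.

\begin{lemma}\label{lem:measure}
There is a nonnegative measure $\omega$ on $(0,\infty)$ such that
$\int\psi\,d\omega<0.995$ and
\[
\int\big(tg(x)-f(x)\big)_+\,d\omega(t)\ge1\qquad\text{for all } 0<x\le 1/2 .
\]
\end{lemma}

\begin{proof}
Let $x_0=0.08$, $s_0=0.0774$, $s_1=0.515$ and $A=2.55$. Let
$\kappa=\alpha/(1-\alpha)=37/63$ and $\beta=A/(s_1-s_0)=5.827\ldots$. Direct evaluation gives
\begin{equation}\label{eq:numbers}
\begin{gathered}
x_0^{-\alpha}=2.5459\ldots<A,\qquad f(x_0)/g(x_0)=0.07734\ldots<s_0,\\
\beta\big(s_1g(1/2)-f(1/2)\big)=1.0039\ldots>1 .
\end{gathered}
\end{equation}
Define
\[
F(s)=\begin{cases}A(s_0/s)^\kappa & 0<s\le s_0,\\ \beta(s_1-s)_+ & s\ge s_0.\end{cases}
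\]
This function is continuous and nonincreasing. It is convex because its left derivative at
$s_0$ is $-\kappa A/s_0<-19<-\beta$. Let $\omega$ be its second derivative, which consists of
a density on $(0,s_0)$ and atoms at $s_0$ and $s_1$. Since $F$ vanishes for large $s$, we
have $F(s)=\int(t-s)_+\,d\omega(t)$. The integral in the statement is therefore
$G(x)=g(x)F(f(x)/g(x))$.

Suppose that $x\le x_0$. As $f$ is convex and $f(0)=0$, we have $f(x)\le f(x_0)x/x_0$, and so
$f(x)/g(x)\le s_0(x/x_0)^{1-\alpha}$. Hence
\[
G(x)\ge x^\alpha A(x_0/x)^\alpha=Ax_0^\alpha>1 .
\]
Now suppose that $x_0\le x\le1/2$. Convexity gives $F(s)\ge\beta(s_1-s)$ for all $s>0$, so
$G(x)\ge\beta(s_1g(x)-f(x))$. The right side is concave in $x$. At $x_0$ it is at least
$\beta(s_1-s_0)g(x_0)=Ax_0^\alpha>1$, and at $1/2$ it exceeds $1$ by \eqref{eq:numbers}. Thus
$G(x)>1$ in this range too.

Finally, $\psi(t)=\int_0^\infty(t-s)_+(1+s^2)^{-3/2}\,ds$. Exchanging the order of integration
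gives
\begin{align*}
\int\psi\,d\omega=\int_0^\infty\frac{F(s)\,ds}{(1+s^2)^{3/2}}
&\le\frac{As_0}{1-\kappa}
+\beta\Big(\sqrt{1+s_1^2}-\frac{1+s_0s_1}{\sqrt{1+s_0^2}}\Big)\\
&<0.479+0.514<0.995. \qedhere
\end{align*}
\end{proof}

The next lemma will tell us which trees to split.

\begin{lemma}\label{lem:split}
Let $I$ be a finite set, and for $i\in I$ let $0<x_i\le1/2$ and $\rho_i>0$. If
$0.995\le\sum_{i\in I}\rho_i\le1$, then there is a nonempty $J\subseteq I$ such that
\begin{equation}\label{eq:split}
\Big(1-\sum_{i\in J}\rho_if(x_i)\Big)^2+\Big(\sum_{i\in J}\rho_ig(x_i)\Big)^2\ge1 .
\end{equation}
\end{lemma}

\begin{proof}
Suppose not. Then the left side of \eqref{eq:split} is at most $1$ for every $J$, including
the empty set. Fix $t>0$ and take $J=\{i: tg(x_i)>f(x_i)\}$. The Cauchy-Schwarz inequality
gives
\[
1-\sum_{i\in J}\rho_if(x_i)+t\sum_{i\in J}\rho_ig(x_i)\le\sqrt{1+t^2},
\]
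that is, $\sum_{i\in I}\rho_i(tg(x_i)-f(x_i))_+\le\psi(t)$. Integrating against the measure
from Lemma \ref{lem:measure} yields $\sum_{i\in I}\rho_i<0.995$, a contradiction.
\end{proof}

\begin{ex}
The freedom to choose $J$ is needed. Take $(\rho_1,\rho_2)=(0.6,0.4)$ and
$(x_1,x_2)=(10^{-4},1/2)$, corresponding to a very uneven split and a balanced one. For
$J=\{1,2\}$ the left side of \eqref{eq:split} is about $0.94$. For $J=\{1\}$ it is about
$1.0004$, so the balanced tree should wait.
\end{ex}

We can now prove the main inequality. It implies that two independent samples from any
distribution on shapes with $m$ leaves contain a common shape of expected size
$\Omega(m^{0.74})$.

\begin{thm}\label{thm:shapes}
For any shapes $S_1,\ldots,S_r$ and any positive weights $\lambda_1,\ldots,\lambda_r$,
\[
\sum_{i,j=1}^r\lambda_i\lambda_j\,\cs(S_i,S_j)\ \ge\
\Big(\frac1{200}\sum_{i=1}^r\lambda_i|S_i|^{0.37}\Big)^2 .
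\]
\end{thm}

\begin{proof}
We use induction on $\sum_i|S_i|$, allowing repetitions in the list. Put
$\rho_i=\lambda_i|S_i|^\alpha$. By homogeneity we may assume that $\sum_i\rho_i=1$, and we
must show that the left side is at least $200^{-2}$. Let $I=\{i:|S_i|\ge2\}$.

If $\sum_{i\notin I}\rho_i\ge1/200$, then $\sum_i\lambda_i\ge1/200$, and the claim follows
because $\cs(S_i,S_j)\ge1$. This covers the case in which every shape is a single leaf.

Otherwise $\sum_{i\in I}\rho_i>0.995$. For $i\in I$ let $S_i^+$ and $S_i^-$ be the two
subtrees at the root of $S_i$, with $|S_i^-|\le|S_i^+|$, and let $x_i=|S_i^-|/|S_i|$. Take
$J$ from Lemma \ref{lem:split}. Put $S_i^*=S_i^+$ for $i\in J$ and $S_i^*=S_i$ for all other
$i$. We always have $\cs(S_i,S_j)\ge\cs(S_i^*,S_j^*)$. If $i$ and $j$ both lie in $J$, then
joining two common shapes at a new root gives the stronger inequality
\[
\cs(S_i,S_j)\ge\cs(S_i^*,S_j^*)+\cs(S_i^-,S_j^-).
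\]
Since $J$ is nonempty, each of the lists $(S_i^*)_{i\le r}$ and $(S_i^-)_{i\in J}$ has fewer
leaves in total than the original list. Applying the induction hypothesis to both, we get
\begin{align*}
200^2\sum_{i,j}\lambda_i\lambda_j\,\cs(S_i,S_j)
&\ge\Big(\sum_{i=1}^r\lambda_i|S_i^*|^\alpha\Big)^2
+\Big(\sum_{i\in J}\lambda_i|S_i^-|^\alpha\Big)^2\\
&=\Big(1-\sum_{i\in J}\rho_if(x_i)\Big)^2+\Big(\sum_{i\in J}\rho_ig(x_i)\Big)^2 ,
\end{align*}
which is at least $1$ by the choice of $J$.
\end{proof}

\begin{thm}\label{thm:lower}
For every $n\ge2$ and every $p\in EX_n$, we have $\mu(p)\ge10^{-6}\,n^{0.37}$.
\end{thm}

\begin{proof}
Take $b=\lceil\sqrt n\,\rceil$. The $b$-scaffolds of $T_1$ and $T_2$ have independent and
identically distributed shapes, each with at least $\sqrt n/8$ leaves. Apply Theorem
\ref{thm:shapes} to the possible shapes of the scaffold, weighted by their probabilities.
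Together with Lemma \ref{lem:transfer} this gives
\[
\mu(p)\ge(1-e^{-1})\,\E(\cs(\hat T_1,\hat T_2))
\ge\frac{1-e^{-1}}{200^2}\Big(\frac{\sqrt n}{8}\Big)^{0.74}\ge10^{-6}\,n^{0.37}. \qedhere
\]
\end{proof}

Theorem \ref{thm:shapes} is related to the minor-universal trees of \cite{GL,KPS}, which are
trees of size $O(m^{1.894})$ into which every binary tree of size $m$ embeds. Embedding both
scaffolds in such a tree and applying the Cauchy-Schwarz inequality would also give a power
law, but with exponent only $(2-1.894)/2=0.053$.

\section{Iterated Comb Models}

In this section we introduce a class of exchangeable and sampling consistent families, and we
find members of it whose agreement subtrees are not much larger than Theorem \ref{thm:lower}
requires.

\subsection{The model}

The comb with $w$ leaves is the shape whose internal vertices form a path starting at the
root. We number its leaves $1,\ldots,w$ in order of depth, ordering the last two arbitrarily.
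For integers $w_i\ge2$, the \emph{iterated comb} $\Comb(w_1,\ldots,w_d)$ is the comb with
$w_1$ leaves in which every leaf has been replaced by $\Comb(w_2,\ldots,w_d)$. The empty
sequence gives a single leaf. The leaves of $\Comb(w_1,\ldots,w_d)$ correspond to the words
in $[w_1]\times\cdots\times[w_d]$.

\begin{defn}
Let $w=(w_1,w_2,\ldots)$ be a sequence of integers $w_i\ge2$, possibly random. Given $w$,
assign to each label $a$ an independent \emph{address} $X_a\in\prod_i[w_i]$ whose letters are
independent and uniform. Choose $d$ so large that the prefixes of length $d$ of
$X_1,\ldots,X_n$ are distinct, and restrict $\Comb(w_1,\ldots,w_d)$ to the corresponding
leaves, giving the label $a$ to the prefix of $X_a$. The distributions $p_n$ of the resulting
trees form the \emph{iterated comb model} of $w$.
\end{defn}

Put $N_d=w_1\cdots w_d$, with $N_0=1$. Given $w$, the prefixes of length $d$ fail to be
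distinct with probability at most $\binom n2/N_d$. So a suitable $d$ exists almost surely,
and the tree does not depend on which one is used. Since the addresses are conditionally
independent and identically distributed, the model is exchangeable and sampling consistent.
In particular $p_n\in EX_n^\infty$.

\subsection{Agreement between two iterated combs}

Let $T_1$ be built from a sequence $w$ and addresses $X_a$, and let $T_2$ be built from $w'$
and $X'_a$. An \emph{$(i,j)$-box} is the set of labels $a\in[n]$ for which the first $i$
letters of $X_a$ and the first $j$ letters of $X'_a$ take prescribed values. Let $M(i,j)$ be
the largest size of an agreement set that lies in some $(i,j)$-box, so that
$M(0,0)=\mast(T_1,T_2)$. The usual recursion for $\mast$ \cite{SW} involves a maximum. For
iterated combs it can be replaced by a linear inequality.

\begin{lemma}\label{lem:recursion}
For all $i,j\ge0$,
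\[
M(i,j)\le M(i+1,j)+M(i,j+1)+\big(\min(w_{i+1},w'_{j+1})-2\big)M(i+1,j+1).
\]
\end{lemma}

\begin{proof}
Let $Y$ be an agreement set in an $(i,j)$-box. For $a\in Y$, call letter $i+1$ of $X_a$ the
first colour of $a$, and letter $j+1$ of $X'_a$ its second colour. A subset of $Y$ with a
single first colour has size at most $M(i+1,j)$. A subset with a single second colour has
size at most $M(i,j+1)$, and a subset with both properties has size at most $M(i+1,j+1)$.

Consider a clade $Z$ of the common tree $T_1|_Y=T_2|_Y$. If $Z$ has at least two first
colours, then one of its two children consists of exactly the labels in $Z$ with the smallest
first colour. The same is true for second colours. Call $Z$ \emph{mixed} if it has at least
two colours of each kind. If $Y$ is not mixed, the inequality holds for $|Y|$ already.
Otherwise, since the parent of a mixed clade is mixed and at most one child is, the mixed
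clades form a chain $Y=Z_1\supset\cdots\supset Z_t$ in which each is a child of the one
before.

Let $s<t$. As $Z_{s+1}$ is mixed, the other child $Z_s\setminus Z_{s+1}$ has a single colour
of each kind, and these two colours do not occur in $Z_{s+1}$. At least two colours of each
kind remain in $Z_t$, so $t-1\le\min(w_{i+1},w'_{j+1})-2$. The sets $Z_s\setminus Z_{s+1}$
are thus accounted for by the last term of the inequality.

It remains to bound $|Z_t|$. One child of $Z_t$ has a single first colour, and one child has
a single second colour. If these are the same child, then the other child also has a single
colour of one kind, because it is not mixed. In every case we can order the children so that
the first has a single first colour and the second has a single second colour. Hence
$|Z_t|\le M(i+1,j)+M(i,j+1)$.
\end{proof}

For an integer valued random variable $W\ge2$ with an independent copy $W'$, define
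\[
\Phi(W,\gamma)=2\,\E(W^{-\gamma})+\E\big((\min(W,W')-2)(WW')^{-\gamma}\big).
\]

\begin{prop}\label{prop:phi}
Suppose that $W$ is bounded, $\gamma>0$ and $\Phi(W,\gamma)<1$. Let $w_1,w_2,\ldots$ be
independent copies of $W$. Then the iterated comb model of $w$ satisfies
$\mu(p_n)=O(n^\gamma\log n)$.
\end{prop}

\begin{proof}
Suppose that $W\le K$ and $n\ge2$. Here $w'$ is an independent copy of $w$, and
$N'_j=w'_1\cdots w'_j$. Let $R$ be the largest size of an $(i,j)$-box, over all pairs with
$n\le N_iN'_j<K^2n$. Given $w$ and $w'$, there are at most $K^2n(1+\log(K^2n))^2$ such boxes.
The size $Z$ of each one is binomial with mean at most $1$, so $\E(e^Z\mid w,w')\le e^{e-1}$.
Bounding $e^R$ by the sum of the $e^Z$ and using Jensen's inequality, we get
\begin{equation}\label{eq:R}
\E(R\mid w,w')\le C\log n,
\end{equation}
where $C$ depends only on $K$.

Consider finite lattice paths $\pi$ from $(0,0)$ with steps $(1,0)$, $(0,1)$ and $(1,1)$. Let
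$a(\pi)$ be the product of $\min(w_{i+1},w'_{j+1})-2$ over all points $(i,j)$ from which
$\pi$ takes a diagonal step. If $\pi$ ends at $(i,j)$, put
$b(\pi)=a(\pi)(N_iN'_j)^{-\gamma}$. Starting from $M(0,0)$, apply Lemma \ref{lem:recursion}
repeatedly, and stop expanding a term $M(i,j)$ as soon as $N_iN'_j\ge n$. At that point
$N_iN'_j<K^2n$, so $M(i,j)\le R$. Therefore
\begin{equation}\label{eq:paths}
\mast(T_1,T_2)\le R\sum_{\pi\text{ stopped}}a(\pi)\le R\,(K^2n)^\gamma\sum_{\pi}b(\pi),
\end{equation}
where the last sum is over all finite paths.

The weight $b(\pi)$ has one factor for each step. For the three possible steps from $(i,j)$
these factors are
\[
w_{i+1}^{-\gamma},\qquad (w'_{j+1})^{-\gamma},\qquad
\big(\min(w_{i+1},w'_{j+1})-2\big)(w_{i+1}w'_{j+1})^{-\gamma}.
\]
Different steps of a fixed path involve different entries of $w$ and $w'$, so their factors
are independent. The expectations of the three factors add up to $\Phi=\Phi(W,\gamma)$. Hence
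the paths with $k$ steps have total expected weight $\Phi^k$. The sum in \eqref{eq:paths}
depends only on $w$ and $w'$, so \eqref{eq:R} gives
$\mu(p_n)\le C(K^2n)^\gamma\log n/(1-\Phi)$.
\end{proof}

To make $\Phi$ small, the two trees should rarely use combs of similar sizes at the same
step. This suggests a heavy tailed distribution for $W$.

\begin{thm}\label{thm:upper}
For every $\gamma>\log(4/3)$ there is an exchangeable and sampling consistent family
$\{p_n\}$ with $\mu(p_n)=O(n^\gamma)$.
\end{thm}

\begin{proof}
Let $\gamma_0=\log(4/3)$, so that $2^{-\gamma_0}=3/4$, and let
\[
\pp(W=2^j)=\frac18\Big(\frac89\Big)^j\qquad\text{for } j\ge1 .
\]
For $j\ge1$ we have
\[
\E\big(W^{-\gamma_0}\mathbf 1_{W\ge2^j}\big)=\sum_{i\ge j}\frac18\Big(\frac23\Big)^i
=\frac38\Big(\frac23\Big)^j ,
\]
and in particular $\E(W^{-\gamma_0})=1/4$. Since
$\min(W,W')-2=\sum_{j\ge2}2^{j-1}\mathbf 1_{W\ge2^j}\mathbf 1_{W'\ge2^j}$, it follows that
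\[
\Phi(W,\gamma_0)=\frac12+\sum_{j\ge2}2^{j-1}\cdot\frac9{64}\Big(\frac49\Big)^j
=\frac12+\frac9{128}\sum_{j\ge2}\Big(\frac89\Big)^j=\frac12+\frac12=1 .
\]
Choose $\gamma_0<\gamma_1<\gamma$. Then $\Phi(W,\gamma_1)<1$. Conditioning $W$ on the event
$W\le K$ multiplies $\Phi(W,\gamma_1)$ by at most $\pp(W\le K)^{-2}$, so it stays below $1$
when $K$ is large. Proposition \ref{prop:phi}, applied to the conditioned variable, gives
$\mu(p_n)=O(n^{\gamma_1}\log n)=O(n^\gamma)$.
\end{proof}

\section{The Typical Size of a Maximum Agreement Subtree}

In this section we ask how large $\mast(T_1,T_2)$ must be with a probability that stays
bounded away from zero. We first show that every large tree contains one of a few large
iterated combs. Martin and Thatte \cite{MT} used the alternative that a large tree contains
either a long comb or a large balanced tree, and our argument extends it to any number of
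scales.

Let $C(w,d)=\Comb(w,\ldots,w)$, with $d$ entries, and let $r_w(T)$ be the largest $d$ such
that $T$ contains $C(w,d)$.

\begin{lemma}\label{lem:ramsey}
Let $k\ge2$, and let $w_1=2$ and $w_2,\ldots,w_k\ge2$ be integers. If $r_{w_k}(T)=0$, then
\[
|T|\le\Pi(T):=\prod_{i=1}^{k-1}(2w_{i+1})^{r_{w_i}(T)} .
\]
\end{lemma}

\begin{proof}
We use induction on $|T|$, the case of a single leaf being clear. Walk from the root to a
leaf, always moving to a child whose subtree has the larger value of $r_2$ and breaking ties
arbitrarily. The subtrees hanging off this path, together with the final leaf, partition the
leaves of $T$. We call them pieces.

Every piece $P$ has $r_2(P)<r_2(T)$. For the final leaf this holds since $r_2(T)\ge1$. For
any other piece, both $P$ and its sibling contain $C(2,r_2(P))$, so $T$ contains
$C(2,r_2(P)+1)$. On the other hand $r_{w_k}(P)=r_{w_k}(T)=0$. So there is a least
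$i\in[k-1]$ with $r_{w_{i+1}}(P)=r_{w_{i+1}}(T)$, which we call the index of $P$. For a piece
of index $i$ we have $r_{w_j}(P)<r_{w_j}(T)$ for $j\le i$, and $r_{w_j}(P)\le r_{w_j}(T)$ for
all $j$. By induction,
\[
|P|\le\Pi(P)\le\frac{\Pi(T)}{\prod_{j\le i}2w_{j+1}}\le\frac{\Pi(T)}{2^iw_{i+1}} .
\]
Any $w$ pieces are arranged in $T$ like the leaves of a comb. If they all contained
$C(w,r_w(T))$, then $T$ would contain $C(w,r_w(T)+1)$, which is impossible. Hence fewer than
$w_{i+1}$ pieces have index $i$, and $|T|\le\Pi(T)\sum_i2^{-i}\le\Pi(T)$.
\end{proof}

\begin{cor}\label{cor:ramsey}
Let $k\ge2$ be an integer and let $\Lambda\ge1$. There are $k$ shapes, each with at least
$2^{\Lambda^{1-1/k}/(3k)}$ leaves, such that every tree with at least $2^\Lambda$ leaves
contains one of them.
\end{cor}

\begin{proof}
For $i\in[k]$ put $\ell_i=\lceil\Lambda^{(i-1)/k}\rceil$, $w_i=2^{\ell_i}$ and
$d_i=\lceil\Lambda^{1-i/k}/(3k)\rceil$. The shape $C(w_i,d_i)$ has $2^{\ell_id_i}$ leaves,
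and $\ell_id_i\ge\Lambda^{1-1/k}/(3k)$. Suppose that $T$ contains none of these shapes. Then
$r_{w_i}(T)<\Lambda^{1-i/k}/(3k)$ for every $i$, and in particular $r_{w_k}(T)=0$. Since
$w_1=2$ and $1+\ell_{i+1}\le3\Lambda^{i/k}$, Lemma \ref{lem:ramsey} gives
\[
\log|T|\le\sum_{i=1}^{k-1}r_{w_i}(T)(1+\ell_{i+1})<\Lambda. \qedhere
\]
\end{proof}

\begin{prop}\label{prop:problower}
For all sufficiently large $n$, all integers $k\ge2$ and all $p\in EX_n$,
\[
\pp\Big(\log\mast(T_1,T_2)\ge\frac{(\log n)^{1-1/k}}{9k}\Big)\ge\frac1k-\frac1n .
\]
\end{prop}

\begin{proof}
Take $b=\lceil\sqrt{2n\ln n}\,\rceil$. For large $n$, every $b$-scaffold has at least
$n^{1/3}$ leaves. Apply Corollary \ref{cor:ramsey} with $\Lambda=(\log n)/3$, and assign to
each scaffold the first of the $k$ shapes that it contains. The two assigned shapes are
independent and identically distributed, so they coincide with probability at least $1/k$.
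When they do,
\[
\log\cs(\hat T_1,\hat T_2)\ge\frac{\Lambda^{1-1/k}}{3k}\ge\frac{(\log n)^{1-1/k}}{9k}.
\]
By Lemma \ref{lem:transfer}, the probability that
$\mast(T_1,T_2)<\cs(\hat T_1,\hat T_2)$ is at most $ne^{-b^2/n}\le1/n$.
\end{proof}

For the matching construction we let the sizes of the combs grow with the depth. For
$u\in[0,1]$, define a sequence $w^u$ by
\[
\sigma_0=1,\qquad \ell_i=\lceil\sigma_{i-1}^{\,u}\rceil,\qquad
\sigma_i=\sigma_{i-1}+\ell_i,\qquad w^u_i=2^{\ell_i}.
\]
For example, $w^0=(2,2,2,\ldots)$ gives the complete binary tree, while
$w^1=(2,4,16,256,\ldots)$.

\begin{lemma}\label{lem:probupper}
There is an absolute constant $C$ with the following property. Let $n\ge4$ and $L=\log n$,
and let $T_1$ and $T_2$ be drawn from the iterated comb models of $w^u$ and $w^{u'}$. With
probability at least $1-1/n$,
\[
\log\mast(T_1,T_2)\le C\,L^{1-|u-u'|}(\log L)^2 .
\]
\end{lemma}

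\begin{proof}
Let $d$ be the least index with $\sigma_d\ge1+3L$. Then $N_d\ge n^3$, so with probability at
least $1-1/(2n)$ the tree $T_1$ is a restriction of $\Comb(w^u_1,\ldots,w^u_d)$. For $i\le d$
we have $i\le\sigma_{i-1}<4L$, and so $\ell_i\le5L^u$ and $d\le4L$. The height $h$ of this
iterated comb therefore satisfies
\[
h+1\le\sum_{i\le d}w^u_i\le4L\cdot2^{5L^u}.
\]
We also need a better bound on $d$. Each $i\le d$ has $2^j\le\sigma_{i-1}<2^{j+1}$ for some
$0\le j\le\log(4L)$, and then $\ell_i\ge2^{ju}$. So each $j$ accounts for at most
$2^{j(1-u)}+1\le5L^{1-u}$ indices, and $d\le5L^{1-u}(3+\log L)$. In the same way, with
probability at least $1-1/(2n)$ the tree $T_2$ is a restriction of an iterated comb with
$d'\le5L^{1-u'}(3+\log L)$ levels.

A restriction of an iterated comb that has height at most $h$ meets at most $h+1$ of the
subtrees attached to the top comb, since leaves from different subtrees span a comb. By
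induction on the number of levels, such a restriction has at most $(h+1)^{d'}$ leaves when
there are $d'$ levels. Restriction does not increase height, so this applies to every
agreement subtree. By symmetry we may assume that $u\le u'$, and we obtain
\[
\log\mast(T_1,T_2)\le d'\log(h+1)\le5L^{1-u'}(3+\log L)(5L^u+2+\log L). \qedhere
\]
\end{proof}

Mixing over $u$ now shows that Proposition \ref{prop:problower} has the right probability and
the right power of $\log n$.

\begin{thm}\label{thm:stairs}
Let $0<\theta<1$ be such that $1/(1-\theta)$ is not an integer, and let
$k=\lceil1/(1-\theta)\rceil$. Then
\[
\lim_{n\to\infty}\ \min_{p}\ \pp\big(\log\mast(T_1,T_2)\ge(\log n)^\theta\big)=\frac1k ,
\]
whether the minimum is taken over $EX_n$ or over $EX_n^\infty$. The limit is achieved by a
single exchangeable and sampling consistent family.
\end{thm}

\begin{proof}
We have $k\ge2$ and $1-1/(k-1)<\theta<1-1/k$. The upper inequality for $\theta$ and
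Proposition \ref{prop:problower} show that the probability is at least $1/k-1/n$ for all
large $n$ and all $p\in EX_n$. Now take the iterated comb model of $w^U$, where $U$ is uniform
on the $k$ points $0,\frac1{k-1},\frac2{k-1},\ldots,1$. With probability $1-1/k$, the values
$U$ and $U'$ used for the two trees differ by at least $1/(k-1)$. By Lemma
\ref{lem:probupper} and the lower inequality for $\theta$, the probability in the statement
is then at most $1/k+1/n$ for large $n$.
\end{proof}

\begin{cor}\label{cor:subpoly}
There is an exchangeable and sampling consistent family such that, for every $\epsilon>0$,
$\pp(\mast(T_1,T_2)\ge n^\epsilon)\to0$ as $n\to\infty$.
\end{cor}

\begin{proof}
Take the iterated comb model of $w^U$ with $U$ uniform on $[0,1]$. Almost surely $U\ne U'$,
and for $u\ne u'$ the bound in Lemma \ref{lem:probupper} is $o(\log n)$. The claim follows by
dominated convergence.
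\end{proof}

By Theorem \ref{thm:lower}, the family in Corollary \ref{cor:subpoly} nevertheless has
$\mu(p_n)\ge10^{-6}n^{0.37}$.

\section{Sampling Consistency and Unrooted Trees}

In this section we show that the answers depend little on two features of the setting. First,
requiring sampling consistency changes the smallest expectation by at most a logarithmic
factor. The proof uses the multinomial model of \cite{HS}.

\begin{prop}
There is an absolute constant $C$ such that, for all $n\ge2$,
\[
\min_{q\in EX_n^\infty}\mu(q)\le C\log n\cdot\min_{p\in EX_n}\mu(p).
\]
\end{prop}

\begin{proof}
Given $p\in EX_n$, draw a shape $S$ from $p$. Let each label choose a leaf of $S$
independently and uniformly, attach it at a uniformly random point of the edge above that
leaf, and restrict to the attached labels. This makes sense for any number of labels, so with
$n$ labels it defines a distribution $q\in EX_n^\infty$. Labels that choose distinct leaves
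span the same tree as those leaves do in $S$.

Draw two trees from $q$ and condition on their underlying shapes $S$ and $S'$. Each label
joins a leaf of $S$ to a leaf of $S'$, giving a bipartite multigraph with $n$ edges. Its
degrees are binomial with mean $1$, so its maximum degree $\Delta$ has
$\E(\Delta)\le C\log n$, as in \eqref{eq:R}. By K\H{o}nig's edge colouring theorem, its edges
can be partitioned into $\Delta$ matchings. Choose an ordered partition of this kind
uniformly at random, and complete each matching uniformly at random to a bijection between
the two leaf sets.

The construction is invariant under separate permutations of the two leaf sets. Hence, given
$\Delta$, each of the $\Delta$ bijections is uniform. An agreement set of the two sampled
trees meets each matching in an agreement set of $S$ and $S'$, labelled according to the
corresponding bijection. Taking expectations gives $\mu(q)\le\E(\Delta)\mu(p)$.
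\end{proof}

Second, the root is not important. Write $\mast^*(T_1,T_2)$ for the size of a maximum
agreement subtree after the roots of both trees are suppressed.

\begin{cor}
Theorems \ref{thm:lower}, \ref{thm:upper} and \ref{thm:stairs} and Corollary
\ref{cor:subpoly} hold for unrooted binary trees.
\end{cor}

\begin{proof}
If one of $T_1,T_2$ has height at most $h$, then
\begin{equation}\label{eq:unrooted}
\mast(T_1,T_2)\le\mast^*(T_1,T_2)\le(h+1)\,\mast(T_1,T_2).
\end{equation}
The first inequality is clear. For the second, let $Y$ be an unrooted agreement set with
$|Y|\ge2$. Then $T_1|_Y$ and $T_2|_Y$ come from one unrooted tree by placing a root on an
edge $e_1$ or on an edge $e_2$. The shortest path containing both edges has at most $h+1$
vertices. Deleting its edges divides $Y$ into at most $h+1$ sets. Each of them is a clade of
both rooted trees and spans the same subtree in both, so it is a rooted agreement set.

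Rooting an exchangeable unrooted tree on a uniformly random edge gives an exchangeable rooted
tree, so the lower bounds follow from the first inequality in \eqref{eq:unrooted}.
Suppressing the root preserves exchangeability and sampling consistency, so for the upper
bounds we can use the same models as before. In Proposition \ref{prop:phi} the height is at
most $K\lceil3\log n\rceil$ outside an event of probability $1/n$, and that event contributes
at most $1$ to the expectation. The additional factor $O(\log n)$ is absorbed in the proof of
Theorem \ref{thm:upper}. In Lemma \ref{lem:probupper} the bound $(h+1)^{d'}$ becomes
$(h+1)^{d'+1}$, which only changes $C$.
\end{proof}

We have not determined the exact exponent of $\min_{p\in EX_n^\infty}\mu(p)$, and we have not
shown that the ratio of its logarithm to $\log n$ converges. Our results place every limit
point of this ratio in $[0.37,\log(4/3)]$. There is room for improvement at both ends. The
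proof of Theorem \ref{thm:shapes} divides each tree in a way that does not depend on its
partner, while Proposition \ref{prop:phi} adds up the contributions of all alignments of the
two trees instead of taking the best one.

\end{document}
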